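\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[The critical discount rate for the SMP]{The critical discount rate for the stochastic maximum principle on infinite time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the discount rates for which Peng's stochastic maximum principle holds on an infinite horizon under polynomial growth and joint monotonicity assumptions. The critical rate is an explicit function of the growth exponents and of one monotonicity constant. Above it, both adjoint backward equations are uniquely solvable under a transversality condition, and every optimal control satisfies the variational inequality. At and below it the principle fails for some system in the class, whatever behaviour at infinity is allowed for the adjoint processes. The proof uses only a stability condition along the optimal control. It therefore also covers undiscounted problems and systems that are not globally monotone, such as the controlled stochastic Lorenz equation.
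\end{abstract}

\maketitle

\section{Introduction}

The stochastic maximum principle (SMP) is a necessary condition for optimality, expressed through backward stochastic differential equations (BSDEs) along the optimal trajectory. If the control set is not convex and the control acts on the noise, two such equations are needed. On an infinite horizon they have no terminal datum, and their solvability depends on how the discount compares with the instability of the system.

The general finite horizon principle is due to Peng \cite{Peng}; see also Yong and Zhou \cite{YZ}, and Orrieri \cite{Or} for dissipative drifts. For infinite horizons, sufficient conditions were obtained by Maslowski and Veverka \cite{MV}, Ding et al.\ \cite{DLLZ} and Belyakov et al.\ \cite{BKTS}. First order principles were studied by Haadem, \O ksendal and Proske \cite{HOP} and Zheng and Shi \cite{ZS}, and for ergodic costs by Cohen and Fedyashov \cite{CF} and Orrieri, Tessitore and Veverka \cite{OTV}. In deterministic control, Halkin \cite{Ha} proved a possibly abnormal principle without any condition on the discount. Aseev and Veliov \cite{AV1,AV2} obtained the normal form, with an explicit adjoint, under a domination condition.

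The closest result to ours is that of Orrieri and Veverka \cite{OV}, whose arXiv version we quote. The problem is to minimize
\begin{equation}\label{eq:cost}
J(u)=\E\int_0^\infty e^{-rt}f(X_t,u_t)\,dt
\end{equation}
over controls with values in a separable metric space $U$, where
\begin{equation}\label{eq:state}
dX_t=b(X_t,u_t)\,dt+\sigma(X_t,u_t)\,dW_t,\qquad X_0=x_0\in\R^n .
\end{equation}
They assume that $b$, $\sigma$, $f$ and their first two derivatives grow with exponents $2m+1$, $m$, $l$ respectively, and that all the joint monotonicity constants
\begin{equation}\label{eq:c}
c_\gamma=\sup\big\{y\cdot Db(x,u)y+\gamma|D\sigma(x,u)y|^2:\ x\in\R^n,\ u\in U,\ |y|=1\big\},\qquad\gamma>0,
\end{equation}
are finite. They prove Peng's inequality for large $r$, and give the condition
\begin{equation}\label{eq:OV}
r>64(2m+1)\max\{0,\ c_\gamma:\gamma\in I\},
\end{equation}
where $I$ is a finite set containing $8m+3$ and $3l-1$. Unless $\sigma$ is Lipschitz, their second adjoint process is defined only by duality and is not shown to solve a BSDE. They leave open the case of systems that are not globally monotone.

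We find the exact range of $r$ and settle these two points. Put $N=2m+l+3$ and $c=c_{(N-1)/2}$. Theorem \ref{thm:main} shows that if
\begin{equation}\label{eq:critical}
r>\max\{c,\,Nc\},
\end{equation}
then both adjoint BSDEs have unique solutions $(p,q)$, $(P,Q)$ satisfying a transversality condition, and
\begin{equation}\label{eq:smp}
H(\bar X_t,v,p_t,q_t)-H(\bar X_t,\bar u_t,p_t,q_t)+\frac12\sum_{j=1}^d\delta\sigma^j_t\cdot P_t\,\delta\sigma^j_t\le0\qquad dt\otimes\mP\text{-a.e.}
\end{equation}
for every $v\in U$. Here $(\bar X,\bar u)$ is an optimal pair, $\delta\sigma_t=\sigma(\bar X_t,v)-\sigma(\bar X_t,\bar u_t)$, and
\[
H(x,u,p,q)=p\cdot b(x,u)+\sum_jq^j\cdot\sigma^j(x,u)-f(x,u).
\]
Only the one constant $c$ has to be finite. For confined systems, which include the polynomial models of \cite{OV}, the condition improves to $r>\max\{c_{1/2},2c_{1/2}\}$, whatever the growth exponents. Global monotonicity can also be replaced by a Lyapunov condition.

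Theorem \ref{thm:sharp} shows that \eqref{eq:critical} cannot be weakened, even to include equality. For $0<r\le Nc$ there is a minimizer that admits no adjoint processes, even if one drops all integrability requirements and allows abnormal multipliers. Thus Halkin's theorem does not extend to Peng's principle. The thresholds are exact for classes of systems; a particular system may satisfy the SMP at smaller rates.

We start from the duality formula for $P$ used in \cite{OV}, which comes from Fuhrman, Hu and Tessitore \cite{FHT}. It is turned into a BSDE by the classical method of inverting the linearized flow; see \cite{YZ} and, for unbounded coefficients, \cite{HJX}. Our stability condition is a second order stochastic counterpart of the condition of Aseev and Veliov. Two devices avoid any loss of moments. We stop the spike variation as soon as it has moved the state by a multiple of $\sqrt\eps$, and we replace the second variation equation by a weighted energy estimate for $q$.

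Sections 2 and 3 give the hypotheses and examples. Section 4 contains the estimates on the state, and Section 5 the spike variation. The adjoint equations are solved in Sections 6 and 7. The two theorems are stated in Section 8, where the SMP is proved. The Appendix contains two technical proofs and the counterexamples.

\section{Assumptions and preliminaries}

Let $W$ be a $d$-dimensional Brownian motion with completed natural filtration $(\Fcal_t)$, and write $\E_\theta=\E[\,\cdot\mid\Fcal_\theta]$. A control is a progressive $U$-valued process. We use Euclidean norms and put $\jb x=(1+|x|^2)^{1/2}$. The symbol $D$ denotes differentiation in $x$, $\sigma^j$ is the $j$th column of $\sigma$, and $|D\sigma\,y|^2=\sum_j|D\sigma^jy|^2$. The generator is $\Lcal^u\varphi=b\cdot D\varphi+\frac12\sum_j\sigma^j\cdot D^2\varphi\,\sigma^j$. Constants $C$ may change from line to line.

The rate $r$ is any real number. A non-exploding pair $(\bar X,\bar u)$ is \emph{optimal} if
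\begin{equation}\label{eq:opt}
\E\int_0^\infty e^{-rt}\big[f(X_t,u_t)-f(\bar X_t,\bar u_t)\big]dt\ge0
\end{equation}
for every non-exploding pair $(X,u)$ for which this integral converges absolutely. Minimizers of $J$ with finite cost are optimal in this sense, and so are weakly overtaking optimal pairs.

\medskip
\noindent\textbf{Hypotheses:}
\begin{itemize}
\item[(H1)] (\textbf{Regularity}) $U$ is a separable metric space. The maps $b,\sigma,f$ are Borel, and of class $C^2$ in $x$. They and their first two derivatives are bounded on $B\times U$ for every bounded $B\subset\R^n$.
\item[(H2)] (\textbf{Polynomial growth}) There are $k,l\ge0$ such that
\[
|Db|+|D^2b|+|D\sigma|^2+|D^2\sigma|^2\le C\jb x^k,\qquad |Df|\le C\jb x^l,\qquad|D^2f|\le C\jb x^{k+l}.
\]
We put $N=k+l+2$.
\end{itemize}
The growth assumptions of \cite{OV} imply (H2) with $k=2m+1$. The next three hypotheses are alternatives.
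\begin{itemize}
\item[(H3a)] (\textbf{Joint monotonicity}) $c:=c_{(N-1)/2}<\infty$ and $r>\max\{c,Nc\}$.
\item[(H3b)] (\textbf{Confinement}) $c_\gamma<\infty$ for some $\gamma>1/2$, $r>\max\{c_{1/2},2c_{1/2}\}$, and
\[
\limsup_{|x|\to\infty}\ \sup_{u}\ |x|^{-2}\big(x\cdot b(x,u)+j|\sigma(x,u)|^2\big)\le0\qquad\text{for every }j>0 .
\]
\item[(H3c)] (\textbf{Local monotonicity}) There are $\alpha\in\R$ and convex functions $\Vcal\ge0$ and $\Lambda$ on $\R^n$, both tending to $+\infty$ at infinity, with $\Vcal\in C^2$ and $D^2\Vcal$ of polynomial growth, such that $r>\max\{\alpha,2\alpha\}$ and
\[
\Lcal^u\Vcal+\tfrac12|\sigma^TD\Vcal|^2\le-\Lambda,\qquad
y\cdot Db\,y+\tfrac32|D\sigma\,y|^2\le\big(\alpha+\tfrac1{12}\Lambda(x)\big)|y|^2 .
\]
\end{itemize}
Hypothesis (H3c) is modelled on the conditions of Cox, Hutzenthaler and Jentzen \cite{CHJ}, and we do not claim that its constants are optimal. As a supremum of affine functions, $\gamma\mapsto c_\gamma$ is convex. It is also nondecreasing.

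We now formulate the condition that the proof actually uses. Fix a non-exploding pair $(\bar X,\bar u)$ and write $A_t=Db(\bar X_t,\bar u_t)$, $B^j_t=D\sigma^j(\bar X_t,\bar u_t)$. These processes have locally bounded paths. Hence
\begin{equation}\label{eq:Phi}
d\Phi_t=A_t\Phi_t\,dt+\sum_jB^j_t\Phi_t\,dW^j_t,\qquad\Phi_0=\mathrm{Id},
\end{equation}
has a unique solution. It is invertible, and $\Phi^{-1}$ is an It\^o process. Put $\Phi_{t,s}=\Phi_s\Phi_t^{-1}$.

For $R>|x_0|$ let $\tau_R=R\wedge\inf\{t:|\bar X_t|\ge R\}$. A \emph{displacement of level $R$} is a pair $(\theta,h)$, where $\theta\le\tau_R$ is a stopping time and $h$ is an $\Fcal_\theta$-measurable vector with $|h|\le1$. Its trajectory $X$ solves the state equation with control $\bar u$ from $X_\theta=\bar X_\theta+h$, and we write $\xi=X-\bar X$. A \emph{vanishing sequence} consists of displacements $(\theta_i,h_i)$ of a common level and numbers $\delta_i\downarrow0$ with $|h_i|\le\delta_i$.

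Let $\mathfrak m=e^{-s}ds\otimes\mP$. We call $(F_i)$ \emph{uniformly integrable} if it is bounded in $L^1(ds\otimes\mP)$ and $\sup_i\iint_E|F_i|\,ds\,d\mP\to0$ as $\mathfrak m(E)\to0$. By Vitali's theorem, such a sequence tends to zero in $L^1(ds\otimes\mP)$ if it does so in $\mathfrak m$-measure.

\begin{itemize}
\item[(S)] (\textbf{Stability along $\bar u$}) There are $g\in C^2(\R^n;[1,\infty))$ and $w\in C(\R^n;[1,\infty))$ with the following properties. Here $g_s=g(\bar X_s)$, $w_s=w(\bar X_s)$, and $\hat g_s,\hat w_s$ are the maxima of $g,w$ on the segment $[\bar X_s,X_s]$.
\begin{itemize}
\item[(S0)] On $\R^n\times U$ we have $|Df|\le Cg$, $|D^2f|\le Cgw$ and
\[
|Db|+|D^2b|+|D\sigma|^2+|D^2\sigma|^2+\frac{|\Lcal^ug|}{g}+\frac{|\sigma^TDg|^2}{g^2}\le Cw .
\]
\item[(S1)] $\E_t\int_t^\infty e^{-r(s-t)}g_s|\Phi_{t,s}|\,ds\le Cg_t$ for every $t\ge0$.
\item[(S2)] $\E\int_0^Tg_sw_s\,ds<\infty$ for every $T$. The trajectory of a displacement does not explode, and $\E\int_\theta^\infty e^{-rs}g_s|\xi_s|\,ds<\infty$.
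\item[(S3)] For every vanishing sequence, the functions $F_i=\delta_i^{-2}\one_{\{s\ge\theta_i\}}e^{-rs}\hat g^i_s\hat w^i_s|\xi^i_s|^2$ are uniformly integrable.
\end{itemize}
\end{itemize}

\section{Motivations and examples}

In these examples $U$ is a bounded subset of a Euclidean space, and $f$ satisfies (H1) and (H2).
\begin{enumerate}
\item \textbf{Polynomial model.} The equation
\[
dX_t=(X_t-X_t^5+u^1_t)\,dt+(X_t^2+u^2_t)\,dW_t
\]
is a controlled version of an example in \cite{OV}. Here $c_\gamma=1+\frac45\gamma^2$ and $m=2$, so \eqref{eq:OV} requires at least $r>320\,c_{19}=92736$. Hypothesis (H3b) holds for $r>12/5$, for every cost of polynomial growth.

\item \textbf{Noise of critical growth.} For $dX_t=(X_t-X_t^3+u_t)\,dt+\beta X_t^2\,dW_t$ with $\beta\ne0$, we have $c_\gamma=1$ if $4\gamma\beta^2\le3$ and $c_\gamma=\infty$ otherwise. So \cite{OV} does not apply. With $k=2$, (H3a) holds when $2(l+3)\beta^2\le3$ and $r>l+4$.

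\item \textbf{Quadratic systems.} Let $b(x,u)=Lx+\mathcal B(x,x)+b_0(u)$, where $b_0$ is bounded, $x\cdot Lx\le-a|x|^2$ with $a>0$, and $\mathcal B$ is bilinear with $x\cdot\mathcal B(x,x)=0$. Let $\sigma$ and its first two derivatives be bounded. This includes the Lorenz system, after a shift of its third coordinate, and Galerkin approximations of the Navier--Stokes equations. In general no $c_\gamma$ is finite. However $|Db|\le C\jb x$, so (H3c) holds with $\Vcal=\epsilon|x|^2$ and $\Lambda=\epsilon a|x|^2-C$, for small $\epsilon$ and large $\alpha$ and $r$.

\item \textbf{Undiscounted problems.} If $c_{(N-1)/2}<0$, then (H3a) allows $r=0$.
\end{enumerate}

\section{State equation}

Under (H1) the state equation has a unique solution up to its explosion time. We show that each of (H3a)--(H3c) implies (S).

\begin{lemma}\label{l:moments}
Assume \textup{(H1)}, let $\nu\ge2$, and suppose that $c:=c_{(\nu-1)/2}<\infty$. Let $X,X'$ solve the state equation with the same control from a bounded stopping time $\theta$. They do not explode, and for all $t\ge0$ and $\eta>0$,
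\[
\E_\theta|X'_{\theta+t}-X_{\theta+t}|^\nu\le e^{\nu ct}|X'_\theta-X_\theta|^\nu,\qquad
\E_\theta\jb{X_{\theta+t}}^\nu\le C_\eta e^{\nu(c^++\eta)t}\jb{X_\theta}^\nu .
\]
The first bound also holds with $X'_s-X_s$ replaced by $\Phi_{\theta,s}h$.
\end{lemma}

\begin{proof}
Put $\gamma=(\nu-1)/2$ and omit the control from the notation. Integrating \eqref{eq:c} along a segment and using Jensen's inequality gives
\begin{equation}\label{eq:twopoint}
(x-x')\cdot(b(x)-b(x'))+\gamma|\sigma(x)-\sigma(x')|^2\le c|x-x'|^2 .
\end{equation}
For $\varrho=|x|>1$, take $x'=x/\varrho$ and multiply \eqref{eq:twopoint} by $\varrho/(\varrho-1)$. Since
\[
|\sigma(x)|^2\le\tfrac{\varrho}{\varrho-1}|\sigma(x)-\sigma(x')|^2+\varrho|\sigma(x')|^2,
\]
we obtain $x\cdot b(x)+\gamma|\sigma(x)|^2\le c|x|^2+C\jb x$. By (H1) this also holds for $|x|\le1$.

If $d\zeta=a\,dt+\Sigma\,dW$, the drift of $|\zeta|^\nu$ is at most $\nu|\zeta|^{\nu-2}(\zeta\cdot a+\gamma|\Sigma|^2)$, and the same is true with $\jb\zeta$ in place of $|\zeta|$. Hence $\Lcal^u\jb x^\nu\le\nu(c^++\eta)\jb x^\nu+C_\eta$. This gives non-explosion and the second bound. By \eqref{eq:twopoint} and \eqref{eq:c}, the processes $e^{-\nu ct}|X'_{\theta+t}-X_{\theta+t}|^\nu$ and $e^{-\nu ct}|\Phi_{\theta,\theta+t}h|^\nu$ are nonnegative local supermartingales. This gives the other bounds.
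\end{proof}

\begin{lemma}\label{l:criterion}
Let $\nu,\mu\in(1,\infty)$ satisfy $2/\nu+1/\mu<1$, and let $r>\max\{\alpha,2\alpha\}$. Suppose that displaced trajectories do not explode and that, for every $\eta>0$ and uniformly over displacements of a given level,
\begin{equation}\label{eq:criterion}
\|\xi_{\theta+t}\|_{L^\nu}\le Ce^{\alpha t}\|h\|_{L^\infty},\qquad\|\hat g_{\theta+t}\hat w_{\theta+t}\|_{L^\mu}\le Ce^{\eta t}.
\end{equation}
Then \textup{(S2)} and \textup{(S3)} hold.
\end{lemma}

\begin{proof}
The first assertion of (S2) follows by taking $\theta=0$ and $h=0$, and the last from H\"older's inequality and $r>\alpha$. Let $1/\beta=2/\nu+1/\mu$. Then $\|F_i(\theta_i+t)\|_{L^\beta}\le Ce^{-(r-2\alpha-\eta)t}$. Hence $\E\int_0^\infty e^{\epsilon s}F_i^\beta\,ds\le C$ for some $\epsilon>0$, and
\[
\iint_EF_i\le C\Big(\iint_Ee^{-\epsilon s/(\beta-1)}\Big)^{1-1/\beta}.
\]
This proves (S3).
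\end{proof}

\begin{proposition}\label{p:S}
Assume \textup{(H1)}, \textup{(H2)} and one of \textup{(H3a)}, \textup{(H3b)}, \textup{(H3c)}. Then \textup{(S)} holds along every control.
\end{proposition}

\begin{proof}
The case (H3c) is treated in the Appendix. In the other cases take $g=\jb x^l$ and $w=\jb x^k$. Then (S0) holds, because $|b|\le C\jb x^{k+1}$ and $|\sigma|^2\le C\jb x^{k+2}$.

\emph{Case \textup{(H3a)} with $N>2$.} Apply Lemma \ref{l:moments} with $\nu=N$. By H\"older's inequality,
\[
\E_t\big[g_s|\Phi_{t,s}|\big]\le Ce^{(l(c^++\eta)+c)(s-t)}g_t ,
\]
and there is a similar bound for $\xi$. Since $r>lc^++c$, we get (S1) and (S2). Next,
\[
\hat g_s\hat w_s|\xi_s|^2\le C\jb{\bar X_s}^{N-2}|\xi_s|^2+C|\xi_s|^N .
\]
As $r>Nc$, the contribution of the last term to $F_i$ is $O(\delta_i^{N-2})$ in $L^1$. As $r>(N-2)c^++2c$, we can write $r=(1-\frac2N)r_1+\frac2Nr_2$ with $r_1>Nc^+$ and $r_2>Nc$. The integral over $E$ of the contribution of the first term is then at most
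\[
C\Big(\iint_Ee^{-r_1s}\jb{\bar X_s}^N\Big)^{1-2/N}\Big(\delta_i^{-N}\,\E\int_{\theta_i}^\infty e^{-r_2s}|\xi^i_s|^Nds\Big)^{2/N}.
\]
The second factor is bounded. The first involves a fixed integrable function. This proves (S3).

\emph{Case \textup{(H3b)}, and case \textup{(H3a)} with $N=2$.} Under (H3b), $\Lcal^u\jb x^j\le\eta\jb x^j+C$ for all $j\ge2$ and $\eta>0$. Hence $\E_\theta\jb{X_{\theta+t}}^j\le Ce^{\eta t}\jb{X_\theta}^j$ for all $j,\eta>0$. If $N=2$, then $g=w=1$ and $D\sigma$ is bounded, so every $c_\gamma$ is finite.

In both cases $\E_tg_s^2\le Ce^{\eta(s-t)}g_t^2$, and the second bound in \eqref{eq:criterion} holds for every $\mu$. By convexity, $c_\gamma\to c_{1/2}$ as $\gamma\downarrow1/2$. So we can choose $\nu>2$ such that $\alpha=c_{(\nu-1)/2}$ satisfies $r>\max\{\alpha,2\alpha\}$. Lemma \ref{l:moments} and the Cauchy--Schwarz inequality give (S1), and Lemmas \ref{l:moments} and \ref{l:criterion} give (S2) and (S3).
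\end{proof}

\section{Spike variation and variation equations}

In Sections 5--7 we assume (H1) and (S). Only the first variation equation \eqref{eq:Phi} is needed, and only through convergence in measure.

\begin{lemma}\label{l:lin}
For a vanishing sequence put $y^i_s=\Phi_{\theta_i,s}h_i$. Then $\one_{\{s\ge\theta_i\}}(\xi^i_s-y^i_s)/\delta_i\to0$ in $\mathfrak m$-measure.
\end{lemma}

\begin{proof}
Fix $L$ larger than the level, and let $\rho_i=\tau_L\wedge\inf\{s\ge\theta_i:|\xi^i_s|\ge1\}$. On $[\theta_i,\rho_i]$ the processes $A,B^j$ are bounded and
\[
d\xi^i=\big(A\xi^i+O(|\xi^i|^2)\big)ds+\sum_j\big(B^j\xi^i+O(|\xi^i|^2)\big)dW^j .
\]
The Burkholder--Davis--Gundy (BDG) and Gronwall inequalities give $\E\sup|\xi^i|^4\le C_L\delta_i^4$ and then $\E\sup|\xi^i-y^i|^2\le C_L\delta_i^4$, with suprema over $[\theta_i,\rho_i]$. In particular $\mP(\rho_i<\tau_L)\to0$. Since $\tau_L\uparrow\infty$, the claim follows.
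\end{proof}

We now define the stopped spike variation. Fix a control $v$, a progressive set $\Gamma$, a stopping time $\tau\le\tau_R$, and numbers $t\ge0$, $M\ge1$, $0<\eps\le M^{-2}$. Use the control $v$ at the times $s\in[t,t+\eps)$ with $(s,\omega)\in\Gamma$, and $\bar u$ at all other times, until
\begin{equation}\label{eq:theta}
\theta=\tau\wedge(t+\eps)\wedge\inf\{s:|X_s-\bar X_s|\ge M\sqrt\eps\}.
\end{equation}
From $\theta$ on, use $\bar u$. Call this control $u^\eps$, and put $\xi=X-\bar X$ and $I_\eps=\{s:t\le s<\theta\}$.

The pair $(\theta,\xi_\theta)$ is a displacement of level $R$ with $|\xi_\theta|\le M\sqrt\eps$, so $X$ does not explode. We have $\xi=0$ up to time $t\wedge\theta$, and on $I_\eps$ the coefficients of $\xi$ are bounded by a constant depending only on $R$. Thus $\E|\xi_\theta|^2\le C_R\eps$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\mP\big(\theta<\tau\wedge(t+\eps)\big)\le C_RM^{-2}.
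\end{equation}

\section{First adjoint equation}

We write $Df(s)$, $DH(s)$, $D^2H(s)$ for the derivatives evaluated at $(\bar X_s,\bar u_s,p_s,q_s)$. The first adjoint equation is
\begin{equation}\label{eq:first}
-dp_t=\big[DH(t)-rp_t\big]dt-\sum_jq^j_t\,dW^j_t,\qquad DH(t)=A_t^Tp_t+\sum_j(B^j_t)^Tq^j_t-Df(t).
\end{equation}
A \emph{solution} of a BSDE is a continuous adapted process together with a progressive integrand whose paths are locally square integrable. A process \emph{vanishes at infinity} if it is of class (D) on $[0,\infty)$ and tends to zero a.s.

\begin{proposition}\label{p:first}
Equation \eqref{eq:first} has exactly one solution for which $e^{-rt}\Phi_t^Tp_t$ vanishes at infinity. It satisfies $|p_t|\le Cg_t$ and
\begin{equation}\label{eq:p}
p_t=-\E_t\int_t^\infty e^{-r(s-t)}\Phi_{t,s}^TDf(s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
For any It\^o process $p$ with diffusion coefficient $q$,
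\[
d(e^{-rt}\Phi^Tp)=e^{-rt}\Phi^T\Big[dp+\Big(A^Tp+\sum_j(B^j)^Tq^j-rp\Big)dt+\sum_j(B^j)^Tp\,dW^j\Big].
\]
Since $\Phi$ is invertible, $(p,q)$ solves \eqref{eq:first} if and only if
\begin{equation}\label{eq:mart1}
e^{-rt}\Phi_t^Tp_t-\int_0^te^{-rs}\Phi_s^TDf(s)\,ds
\end{equation}
is a local martingale. By (S0) and (S1), the integral over $[0,\infty)$ converges absolutely in $L^1$.

Define $p$ by requiring that \eqref{eq:mart1} equal $-\E_t\int_0^\infty e^{-rs}\Phi_s^TDf(s)\,ds$. By martingale representation $p$ is an It\^o process, so it solves \eqref{eq:first}. It satisfies \eqref{eq:p} and the condition at infinity. Conversely, that condition makes \eqref{eq:mart1} a uniformly integrable martingale with the same limit, which gives uniqueness. The bound follows from \eqref{eq:p} and (S1).
\end{proof}

Let $\kappa\ge1$ be a continuous adapted process. Call an It\^o process $\zeta$ \emph{$\kappa$-tame} if its drift is bounded by $C\kappa|\zeta|$ and its diffusion coefficient by $C\sqrt\kappa\,|\zeta|$. This property is preserved by products, by $\zeta\mapsto|\zeta|^2$, and by taking the reciprocal of a positive process. By (S0), $g_s$ and the columns of $\Phi_s$ are $w$-tame, and the process $\xi$ of a displacement is $\hat w$-tame.

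The next lemma is a weighted version of the usual BMO estimate for bounded solutions of BSDEs.

\begin{lemma}\label{l:energy}
Let $\theta$ be a bounded stopping time and $\theta\le T\le\infty$, with $T$ deterministic. On $[\theta,T)$ let $\rho\ge0$ be $\kappa$-tame, and let $dY=a\,ds+Z\,dW$ with $|Y|\le C$ and $|a|\le C(\kappa+\sqrt\kappa|Z|)$. Then
\[
\E_\theta\Big[\sup_{[\theta,T)}\rho+\int_\theta^T\rho|Z|^2ds\Big]\le C\Big(\rho_\theta+\E_\theta\int_\theta^T\kappa\rho\,ds\Big).
\]
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\begin{proposition}\label{p:q}
We have $\E\sup_{s\le T}g_s<\infty$ for every finite $T$. If $\kappa_s\ge w_s$ and $\zeta$ is $\kappa$-tame on $[\theta,\infty)$, then
\begin{multline}\label{eq:q}
\E_\theta\Big[\sup_{s\ge\theta}e^{-rs}g_s|\zeta_s|^2+\int_\theta^\infty e^{-rs}\frac{|q_s|^2}{g_s}|\zeta_s|^2ds\Big]\\
\le C\Big(e^{-r\theta}g_\theta|\zeta_\theta|^2+\E_\theta\int_\theta^\infty e^{-rs}g_s\kappa_s|\zeta_s|^2ds\Big).
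\end{multline}
\end{proposition}

\begin{proof}
The first claim follows from (S2) and Lemma \ref{l:energy} with $\rho_s=g_s$ and $Y=0$.

For the second, the process $Y_s=p_s/g_s$ is bounded. The drift of $p$ is at most $C(w_sg_s+\sqrt{w_s}|q_s|)$ in norm, and $1/g_s$ is $w$-tame. Hence the coefficients of $Y$ satisfy
\[
|Z_s-q_s/g_s|\le C\sqrt{w_s},\qquad|a_s|\le C(w_s+\sqrt{w_s}|Z_s|).
\]
Apply Lemma \ref{l:energy} with $\rho_s=e^{-rs}g_s|\zeta_s|^2$, and use $|q_s|^2/g_s^2\le2|Z_s|^2+C\kappa_s$.
\end{proof}

\section{Second adjoint equation}

The second adjoint equation, for symmetric matrices $P,Q^1,\dots,Q^d$, is
\begin{equation}\label{eq:second}
-dP_t=\big[\mathcal G_t+D^2H(t)\big]dt-\sum_jQ^j_t\,dW^j_t,
\end{equation}
where
\[
\mathcal G=A^TP+PA+\sum_j\big((B^j)^TPB^j+(B^j)^TQ^j+Q^jB^j\big)-rP .
\]

\begin{proposition}\label{p:second}
We have $\E\int_0^\infty e^{-rs}|D^2H(s)||\Phi_s|^2ds<\infty$. Equation \eqref{eq:second} has exactly one solution for which $e^{-rt}\Phi_t^TP_t\Phi_t$ vanishes at infinity. For every bounded stopping time $\theta$,
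\begin{equation}\label{eq:P}
e^{-r\theta}\Phi_\theta^TP_\theta\Phi_\theta=\E_\theta\int_\theta^\infty e^{-rs}\Phi_s^TD^2H(s)\Phi_s\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Let $e$ be a unit vector, and take $\theta_i=0$, $h_i=e/i$, $\delta_i=1/i$. By (S3), Lemma \ref{l:lin} and Fatou's lemma, $\E\int_0^\infty e^{-rs}g_sw_s|\Phi_se|^2ds<\infty$. Also
\begin{equation}\label{eq:Hxx}
|D^2H(s)|\le C(g_sw_s+\sqrt{w_s}|q_s|)\le C(g_sw_s+|q_s|^2/g_s).
\end{equation}
So \eqref{eq:q} with $\zeta=\Phi e$ and $\kappa=w$ gives the first claim.

For any It\^o process $P$ with diffusion coefficient $Q$,
\[
d(e^{-rt}\Phi^TP\Phi)=e^{-rt}\Phi^T\Big[dP+\mathcal G\,dt+\sum_j\big((B^j)^TP+PB^j\big)dW^j\Big]\Phi .
\]
Thus $(P,Q)$ solves \eqref{eq:second} if and only if
\begin{equation}\label{eq:mart2}
e^{-rt}\Phi_t^TP_t\Phi_t+\int_0^te^{-rs}\Phi_s^TD^2H(s)\Phi_s\,ds
\end{equation}
is a local martingale. Existence and uniqueness follow as in Proposition \ref{p:first}, and \eqref{eq:P} follows by optional stopping.
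\end{proof}

The two adjoint processes give the second order expansion of the cost after a displacement. For any pair $(X,u)$ put $\xi=X-\bar X$ and
\begin{align*}
\Delta f_s&=f(X_s,u_s)-f(\bar X_s,\bar u_s),\\
\mathcal R_s&=H(X_s,u_s,p_s,q_s)-H(\bar X_s,\bar u_s,p_s,q_s)-DH(s)\cdot\xi_s .
\end{align*}
It\^o's formula and \eqref{eq:first} give
\begin{equation}\label{eq:duality}
d(e^{-rs}p_s\cdot\xi_s)=e^{-rs}(\mathcal R_s+\Delta f_s)\,ds+d(\text{local martingale}).
\end{equation}

\begin{proposition}\label{p:expansion}
Consider a vanishing sequence with $|\Phi_{\theta_i}^{-1}|\le R$ for some constant $R$. Then
\begin{equation}\label{eq:expansion}
\E\int_{\theta_i}^\infty e^{-rs}\Delta f^i_s\,ds=-\E\Big[e^{-r\theta_i}\Big(p_{\theta_i}\cdot h_i+\frac12h_i\cdot P_{\theta_i}h_i\Big)\Big]+o(\delta_i^2),
\end{equation}
and the integral on the left converges absolutely.
\end{proposition}

\begin{proof}
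All processes with index $i$ are set to zero before $\theta_i$. Since $|\Delta f^i_s|\le C(g_s|\xi^i_s|+\hat g^i_s\hat w^i_s|\xi^i_s|^2)$, absolute convergence follows from (S2) and (S3).

\emph{Step 1: the remainder.} After $\theta_i$ the two trajectories use the same control, so
\[
\mathcal R^i_s=\int_0^1(1-\vartheta)\,\xi^i_s\cdot D^2H(\bar X_s+\vartheta\xi^i_s,\bar u_s,p_s,q_s)\,\xi^i_s\,d\vartheta .
\]
Hence, for every $\eta>0$,
\[
|\mathcal R^i_s|\le C\Big(\hat g^i_s\hat w^i_s+|q_s|\sqrt{\hat w^i_s}\Big)|\xi^i_s|^2\le\eta\,\frac{|q_s|^2}{g_s}|\xi^i_s|^2+C_\eta\,\hat g^i_s\hat w^i_s|\xi^i_s|^2 .
\]
Multiply by $\delta_i^{-2}e^{-rs}$. By \eqref{eq:q} with $\kappa=\hat w^i$ and by (S3), the first term on the right has $L^1$ norm at most $C\eta$, uniformly in $i$. The second term is $C_\eta F_i$. As $\eta$ is arbitrary, $\delta_i^{-2}e^{-rs}\mathcal R^i_s$ is uniformly integrable.

Next, $|y^i_s|\le R\delta_i|\Phi_s|$. So $\delta_i^{-2}e^{-rs}y^i_s\cdot D^2H(s)y^i_s$ is dominated by an integrable function, by Proposition \ref{p:second}. Lemma \ref{l:lin} and the continuity of $D^2H$ in $x$ show that
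\[
\delta_i^{-2}\big(\mathcal R^i_s-\tfrac12y^i_s\cdot D^2H(s)y^i_s\big)\to0
\]
in measure. Vitali's theorem and \eqref{eq:P} now give
\begin{equation}\label{eq:R}
\E\int_{\theta_i}^\infty e^{-rs}\mathcal R^i_s\,ds=\frac12\E\big[e^{-r\theta_i}h_i\cdot P_{\theta_i}h_i\big]+o(\delta_i^2).
\end{equation}

\emph{Step 2: the duality relation.} We have $|p_s||\xi^i_s|\le Cg_s(1+|\xi^i_s|^2)$. By Proposition \ref{p:q}, the supremum of this process over a bounded time interval is integrable. The drift in \eqref{eq:duality} is integrable as well. Localization and dominated convergence therefore give, for $T$ larger than the level,
\[
\E\big[e^{-rT}p_T\cdot\xi^i_T\big]-\E\big[e^{-r\theta_i}p_{\theta_i}\cdot h_i\big]=\E\int_{\theta_i}^Te^{-rs}(\mathcal R^i_s+\Delta f^i_s)\,ds .
\]
By (S2) the first term is an integrable function of $T$, so it tends to zero along a sequence $T\to\infty$. Together with \eqref{eq:R}, this proves \eqref{eq:expansion}.
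\end{proof}

\section{Necessary stochastic maximum principle}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and let $(\bar X,\bar u)$ be an optimal pair. Assume either \textup{(H2)} and one of \textup{(H3a)}, \textup{(H3b)}, \textup{(H3c)}, or, more generally, \textup{(S)}. Then the adjoint equations \eqref{eq:first} and \eqref{eq:second} have unique solutions $(p,q)$ and $(P,Q)$ such that
\[
e^{-rt}\Phi_t^Tp_t\qquad\text{and}\qquad e^{-rt}\Phi_t^TP_t\Phi_t
\]
vanish at infinity. The variational inequality \eqref{eq:smp} holds $dt\otimes\mP$-a.e.\ for every $v\in U$, and also with $v$ replaced by any control $v_t$. If $b,\sigma,f$ are continuous in $u$, the exceptional set can be chosen independently of $v\in U$.
\end{theorem}

\begin{proof}
By Propositions \ref{p:S}, \ref{p:first} and \ref{p:second}, only the inequality remains to be proved. The last sentence then follows from the separability of $U$.

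Fix a control $v$. Denote the left side of \eqref{eq:smp} at time $s$ by $\Xi_s$, and the difference of Hamiltonians in it by $\delta H_s$. Suppose that $\Xi>0$ on a set of positive measure. For large $R$ put
\[
\tau=\tau_R\wedge\inf\Big\{s:|\Phi_s^{-1}|+|P_s|+\int_0^s|q|^2\ge R\Big\},\qquad\Gamma=\{(s,\omega):s<\tau,\ \Xi_s\ge1/R\}.
\]
We can fix $R$ so that $\Gamma$ has positive measure. Let $\pi(s)=\mP((s,\cdot)\in\Gamma)$, and choose a Lebesgue point $t$ of $\pi$ with $\pi(t)>0$. Choose $M\ge1$ with $C_RM^{-2}\le\pi(t)/4$, and consider the stopped spike variation $u^\eps$. By \eqref{eq:cheb}, for small $\eps$,
\begin{equation}\label{eq:mass}
\E\int_{I_\eps}\one_\Gamma\,ds\ge\int_t^{t+\eps}\pi(s)\,ds-\eps C_RM^{-2}\ge\frac{\pi(t)}2\,\eps .
\end{equation}
From now on constants may depend on $R$ and $M$.

On $I_\eps$ the process $p$ is bounded, $|\xi_s|\le M\sqrt\eps$, and $|\mathcal R_s-\one_\Gamma\delta H_s|\le C(1+|q_s|)|\xi_s|$. Moreover,
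\[
\E\int_{I_\eps}(1+|q_s|)|\xi_s|\,ds\le M\eps\Big(\E\int_{t\wedge\tau}^{(t+\eps)\wedge\tau}(1+|q_s|)^2ds\Big)^{1/2}=o(\eps).
\]
The local martingale in \eqref{eq:duality}, stopped at $\theta$, is square integrable. Hence
\begin{equation}\label{eq:one}
\E\int_{I_\eps}e^{-rs}\Delta f_s\,ds-\E\big[e^{-r\theta}p_\theta\cdot\xi_\theta\big]=-\E\int_{I_\eps}e^{-rs}\one_\Gamma\,\delta H_s\,ds+o(\eps).
\end{equation}

The process $\tilde P_s=e^{-r(s\wedge\tau)}P_{s\wedge\tau}$ is bounded and continuous, so $\E\sup_{t\le s\le t+\eps}|\tilde P_s-\tilde P_t|\to0$. On $I_\eps$ the drift of $\xi$ is bounded and its diffusion coefficient is $\one_\Gamma\delta\sigma_s+O(\sqrt\eps)$. Apply It\^o's formula to $s\mapsto\xi_s\cdot\tilde P_t\xi_s$ on $I_\eps$, recalling that $\xi_\theta=0$ if $\theta\le t$. We get
\begin{equation}\label{eq:two}
\begin{split}
\E\big[e^{-r\theta}\xi_\theta\cdot P_\theta\xi_\theta\big]&=\E\big[\xi_\theta\cdot\tilde P_t\xi_\theta\big]+o(\eps)
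=\E\int_{I_\eps}\one_\Gamma\sum_j\delta\sigma^j_s\cdot\tilde P_t\,\delta\sigma^j_s\,ds+o(\eps)\\
&=\E\int_{I_\eps}e^{-rs}\one_\Gamma\sum_j\delta\sigma^j_s\cdot P_s\,\delta\sigma^j_s\,ds+o(\eps).
\end{split}
\end{equation}

Along a sequence $\eps\downarrow0$, the displacements $(\theta,\xi_\theta)$ form a vanishing sequence with $\delta=M\sqrt\eps$. Combining Proposition \ref{p:expansion}, \eqref{eq:one} and \eqref{eq:two}, we find that the integral in \eqref{eq:opt} converges absolutely for $u^\eps$ and equals
\[
-\E\int_{I_\eps}e^{-rs}\one_\Gamma\,\Xi_s\,ds+o(\eps).
\]
By \eqref{eq:mass} this is at most $-e^{-|r|R}\pi(t)\eps/(2R)+o(\eps)$, which is negative for small $\eps$. This contradicts optimality.
\end{proof}

\begin{remark}
Under (H2) and (H3a) we have the pointwise bounds
\[
|p_t|\le C\jb{\bar X_t}^l,\qquad|P_t|\le C\jb{\bar X_t}^{k+l}.
\]
The second follows from \eqref{eq:P}, \eqref{eq:Hxx}, \eqref{eq:q} with $\zeta_s=\Phi_{t,s}e$, and Lemma \ref{l:moments}.

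Suppose in addition that $r>jc^+_{(j-1)/2}$, where $j=\max\{N,2l+3k\}$. Then Lemma \ref{l:energy}, with $Y=(p/g,P/(gw))$, $\rho_s=e^{-rs}g_s^2w_s^2$ and $\kappa=w$, gives
\[
\E\int_0^\infty e^{-rs}\big(|p_s|^2+|q_s|^2+|P_s|^2+|Q_s|^2\big)ds<\infty .
\]
So for large $r$ both BSDEs are solved in the weighted spaces of \cite{OV}.
\end{remark}

We turn to sharpness. A \emph{multiplier} for $(\bar X,\bar u)$ is a number $\lambda\ge0$ together with solutions of \eqref{eq:first} and \eqref{eq:second} that satisfy \eqref{eq:smp} for every $v\in U$, with $f$ replaced throughout by $\lambda f$. No integrability and no condition at infinity is imposed. A multiplier is \emph{trivial} if $\lambda=0$ and $p=0$. Trivial multipliers carry no information, even when $P\ne0$: the choice $P_t=-e^{rt}(\Phi_t\Phi_t^T)^{-1}$ gives one for every control.

\begin{theorem}\label{thm:sharp}
Let $a\in\R$ and $\varsigma\ge0$, and put $\bar c_\gamma=a+\gamma\varsigma^2$. Each problem below has smooth coefficients, satisfies \textup{(H1)} and \textup{(H2)}, and has $c_\gamma\le\bar c_\gamma$ for all $\gamma>0$.
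\begin{itemize}
\item[(i)] Let $k,l\ge0$ and $0<r\le N\bar c_{(N-1)/2}$. There is a problem with these exponents and $n=d=2$ in which every control has finite cost and some minimizer has only trivial multipliers. If $k=2m+1$, and $m\ge1$ or $\varsigma=0$, it satisfies all the hypotheses of \cite{OV}.
\item[(ii)] Let $0<r\le2\bar c_{1/2}$. There is a problem with $n=1$, satisfying the confinement inequality of \textup{(H3b)}, in which every control has finite cost and some minimizer has only trivial multipliers.
\item[(iii)] Let $r\le a$. There is a problem with $k=l=0$ and an optimal pair that has no multiplier with $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

\begin{remark}
Fix $k,l\ge0$ and $c\in\R$, and consider all problems satisfying (H1), (H2) and $c_{(N-1)/2}\le c$. By Theorem \ref{thm:main} and Theorem \ref{thm:sharp} with $\varsigma=0$, the SMP with $\lambda=1$ holds throughout this class \emph{if and only if} $r>\max\{c,Nc\}$.

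Knowing all the constants $c_\gamma$ does not enlarge the range of positive rates. Indeed, a finite convex nondecreasing function of $\gamma$ has a supporting line $a+\gamma\varsigma^2$ at $\gamma=(N-1)/2$, and (i) applies to that line.

If the $c_\gamma$ equal a positive constant and $l>126m+61$, the right side of \eqref{eq:OV} is smaller than $Nc$. So (i) also shows that the factor in \eqref{eq:OV} must be allowed to grow with $l$.
\end{remark}

\section{Appendix}

\subsection{Proof of Proposition \ref{p:S} under (H3c)}
The estimates follow the exponential moment method of \cite{CHJ}. Take $g=e^{\Vcal/12}$ and $w=\jb x^j$ with $j$ large. A convex function tending to infinity grows at least linearly, so $g$ dominates every polynomial up to a constant, and (S0) holds.

We have $\Lcal^ue^{\Vcal}\le-\Lambda e^{\Vcal}\le C$. Hence solutions do not explode, $\E_\theta e^{\Vcal(X_{\theta+t})}\le e^{\Vcal(X_\theta)}+Ct$, and
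\begin{equation}\label{eq:exp}
\E_\theta\exp\Big(\Vcal(X_{\theta+t})+\int_\theta^{\theta+t}\Lambda(X_s)\,ds\Big)\le e^{\Vcal(X_\theta)} .
\end{equation}
As in Lemma \ref{l:moments}, and using the convexity of $\Lambda$ along segments, the fourth powers of
\[
|\Phi_{t,s}e|\exp\Big(-\int_t^s\big(\alpha+\tfrac1{12}\Lambda(\bar X)\big)\Big)
\quad\text{and}\quad
|\xi_s|\exp\Big(-\int_\theta^s\big(\alpha+\tfrac1{24}\Lambda(\bar X)+\tfrac1{24}\Lambda(X)\big)\Big)
\]
are supermartingales in $s$.

For the first process, \eqref{eq:exp} and H\"older's inequality with exponents $4$ and $12$ give $\E_t[g_s|\Phi_{t,s}e|]\le e^{\alpha(s-t)}g_t|e|$. This proves (S1). For the second, \eqref{eq:exp} and the identity $\frac13=\frac14+\frac1{24}+\frac1{24}$ give $\|\xi_{\theta+t}\|_{L^3}\le C_Re^{\alpha t}\|h\|_{L^\infty}$. Finally, by convexity,
\[
(\hat g_s\hat w_s)^4\le C\big(e^{\Vcal(\bar X_s)}+e^{\Vcal(X_s)}\big),
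\]
so $\|\hat g_{\theta+t}\hat w_{\theta+t}\|_{L^4}^4\le C_R(1+t)$. Lemma \ref{l:criterion} applies with $\nu=3$ and $\mu=4$.\qed

\subsection{Proof of Lemma \ref{l:energy}}
By localization and monotone convergence, we may assume that $\rho$ is bounded and that all stochastic integrals are martingales. The BDG inequality gives
\[
\E_\theta\sup\rho\le\rho_\theta+C\E_\theta\int\kappa\rho+C\E_\theta\Big(\sup\rho\int\kappa\rho\Big)^{1/2}.
\]
Young's inequality then bounds $\E_\theta\sup\rho$ as claimed.

Let $K$ be a bound for $|Y|$. The nonnegative process $\rho(K^2-|Y|^2)$ has drift at most
\[
C\kappa\rho+C\sqrt\kappa\,\rho|Z|-\rho|Z|^2\le C\kappa\rho-\tfrac12\rho|Z|^2 .
\]
Integrating and taking conditional expectations gives the bound for $\E_\theta\int\rho|Z|^2$.\qed

\subsection{Conditions on the discount factor: proof of Theorem \ref{thm:sharp}}
The characterizations \eqref{eq:mart1} and \eqref{eq:mart2} use only (H1), so they apply to every multiplier. Let $y_s=\Phi_se$ for a unit vector $e$. Suppose that $y_s\cdot P_sy_s\le0$ and $y_s\cdot D^2H(s)y_s\le0$ a.e. The quadratic form of \eqref{eq:mart2} at $e$ is then a nonpositive local martingale, hence a submartingale. Therefore
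\begin{equation}\label{eq:obstruction}
\E\int_0^\infty e^{-rs}\,|y_s\cdot D^2H(s)y_s|\,ds\le|P_0|<\infty .
\end{equation}
Put $G_t=\exp((a-\varsigma^2/2)t+\varsigma W^1_t)$, so that $\E G_t^j=\exp(j\bar c_{(j-1)/2}t)$.

\medskip
\noindent\textbf{(i)} By decreasing $a$ we may assume that $r=N\bar c_{(N-1)/2}$.

\emph{The system.} Let $U=[-1,1]^3$. Choose $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\chi(z)=z^2/2$ near $0$. Put
\begin{gather*}
\phi(x)=\epsilon\jb{x_1}^{-k-6}\chi\big(\jb{x_1}^{k+3}x_2\big),\qquad b^0(x,u)=\Big(a-\frac1{\jb x}\Big)x+(u_1,u_2),\\
b=b^0+\phi\,e_2,\qquad\sigma^1=\varsigma x,\qquad\sigma^2=u_3e_2 .
\end{gather*}
On the support of $\phi$ we have $|x_2|\le1$. Hence $|D\phi|\le C\epsilon\jb x^{-3}$ and $|D^2\phi|\le C\jb x^k$. The Jacobian of $x/\jb x$ is symmetric and at least $\jb x^{-3}\mathrm{Id}$. So for small $\epsilon>0$ we have $y\cdot Db\,y\le a|y|^2$, and thus $c_\gamma\le\bar c_\gamma$.

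Choose $\psi\in C_c^\infty(\R)$ with $\psi(z)=z$ on $[-1,1]$. Let $\Lcal^u_0$ be the generator associated with $(b^0,\sigma)$, and set
\[
V(x)=\jb{x_1}^l\psi(x_2),\qquad f(x,u)=rV(x)-\Lcal^u_0V(x).
\]
The function $f$ and its first two derivatives are $O(\jb x^l)$. So (H1), (H2) and the assertion about the hypotheses of \cite{OV} hold. Take $x_0=(z,0)$ with $z>N^2/r$.

\emph{A minimizer.} By Lemma \ref{l:moments} and Jensen's inequality, $\E\jb{X_t}^l\le C_\eta e^{l(r/N+\eta)t}$ for every control. Since $l<N$, all costs are finite and $e^{-rt}\E|V(X_t)|\to0$. The coefficients $b,\sigma$ are globally Lipschitz, so $X$ has all moments on bounded time intervals. Since
\[
f+\Lcal^uV-rV=\phi\,\partial_2V=\jb{x_1}^l\phi\qquad\text{and}\qquad V(x_0)=0,
\]
It\^o's formula gives
\[
J(u)=\E\int_0^\infty e^{-rt}\jb{X^1_t}^l\phi(X_t)\,dt\ge0 .
\]
For $\bar u=0$ the trajectory is $\bar X_t=(Z_t,0)$, where
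\[
dZ_t=\big(a-\jb{Z_t}^{-1}\big)Z_t\,dt+\varsigma Z_t\,dW^1_t,\qquad Z_0=z .
\]
As $\phi$ vanishes on the axis $x_2=0$, we have $J(\bar u)=0$. Thus $\bar u$ is a minimizer.

\emph{Its multipliers.} Along $\bar X$, inequality \eqref{eq:smp} reads
\[
(v_1,v_2)\cdot\big(p_t+\lambda DV(\bar X_t)\big)+v_3\,q^2_t\cdot e_2+\tfrac12v_3^2\,e_2\cdot P_te_2\le0 .
\]
Taking $v=\pm e_1,\pm e_2,\pm e_3$, we obtain
\[
p_t=-\lambda\jb{Z_t}^le_2,\qquad e_2\cdot P_te_2\le0 .
\]
Near the axis, $f(x,0)$ and the second component of $b^0(x,0)$ are odd in $x_2$. The diffusion coefficient is affine in $x$, and $\partial_2^2\phi=\epsilon\jb{x_1}^k$ on the axis. Hence
\[
e_2\cdot D^2H(t)e_2=-\lambda\epsilon\jb{Z_t}^{k+l}.
\]
Also $A_te_2=(a-\jb{Z_t}^{-1})e_2$, $B^1_t=\varsigma\,\mathrm{Id}$ and $B^2_t=0$, so $\Phi_te_2=(Z_t/z)e_2$. Now \eqref{eq:obstruction} yields
\begin{equation}\label{eq:finite}
\lambda\int_0^\infty e^{-rt}\,\E Z_t^N\,dt<\infty .
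\end{equation}

On the other hand, $0<Z_t\le zG_t$ and $\E G_t^N=e^{rt}$. By It\^o's formula and Jensen's inequality,
\[
\frac d{dt}\big(e^{-rt}\E Z_t^N\big)=-Ne^{-rt}\,\E\frac{Z_t^N}{\jb{Z_t}}\ge-Nz^{N-1}e^{-rt/N}.
\]
Thus $e^{-rt}\E Z_t^N\ge z^{N-1}(z-N^2/r)>0$ for all $t$. So \eqref{eq:finite} forces $\lambda=0$, and then $p=0$.

\medskip
\noindent\textbf{(ii)} Take $U=[-1,1]^2$, $f=x^2$, $x_0=0$ and
\[
dX_t=(aX_t-X_t^3+u^1_t)\,dt+\varsigma X_t\,dW^1_t+u^2_t\,dW^2_t .
\]
The system is confined, $c_\gamma=\bar c_\gamma$, and all costs are finite because $r>0$. The control $\bar u=0$ has zero cost, so it is a minimizer. Inequality \eqref{eq:smp} gives $p=0$ and $P\le0$. Moreover $D^2H=-2\lambda$ and $\Phi=G$. By \eqref{eq:obstruction},
\[
\lambda\int_0^\infty e^{(2\bar c_{1/2}-r)t}dt<\infty,
\]
so $\lambda=0$.

\medskip
\noindent\textbf{(iii)} Take $U=[-1,1]$, $b=ax+u$, $\sigma=0$ and $f=x$. The control $\bar u=-1$ minimizes $X_t$ for every $t$, so it is optimal. Inequality \eqref{eq:smp} gives $p\le0$. By \eqref{eq:mart1},
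\[
e^{(a-r)t}p_t-\lambda\int_0^te^{(a-r)s}ds
\]
is a nonpositive local martingale. Hence $\lambda\int_0^\infty e^{(a-r)s}ds\le|p_0|$, and $r\le a$ forces $\lambda=0$.\qed

\end{document}
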